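# Fractional dynamics of long-range oscillator chains at positive temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Hamiltonian chain of oscillators with the nonlinear long-range coupling $g(u_n)g(u_m)/|n-m|^{1+\alpha}$, and its analogue in any dimension. For all $0<\alpha<2$ we prove that its solutions converge to those of a continuum system with the Riesz derivative, as long as the latter stay smooth. The initial state may carry lattice-scale thermal motion with energy comparable to that of the long wave. No noise is added and no ergodicity is assumed. At zero temperature the limit is the equation obtained formally by Tarasov and Zaslavsky. At positive temperature that equation must be corrected: the temperature $T$ varies in proportion to $g'(u)$ and exerts the force $-Tg''(u)/g'(u)$. The error bound is explicit, and it is optimal in one dimension.

## 1. Introduction

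Space derivatives of noninteger order are used to model anomalous transport, waves in dispersive media and nonlocal elasticity. One microscopic origin of such derivatives is an interaction that decays as a power of distance. Laskin and Zaslavsky [1] and Tarasov and Zaslavsky [2] showed that, at small wave numbers, the kernel $|n-m|^{-1-\alpha}$ acts as the Riesz derivative of order $\alpha$. Other kernels were treated in [3]. The most general Hamiltonian of [2] couples the quantities $g(u_n)$. With the stable sign of the coupling, the transform operator of [2] gives

$$U_{tt}+g'(U)\,\Lambda g(U)+V'(U)=0,\qquad \Lambda=\mathrm{const}\cdot(-\Delta)^{\alpha/2}. \tag{1}$$

These derivations transform the equations and do not compare their solutions.

Convergence of solutions has been studied mainly for Schrödinger lattices. Kirkpatrick, Lenzmann and Staffilani [4] proved weak convergence to the fractional equation for $1<\alpha<2$. Hong and Yang [5] obtained strong convergence with a rate, and periodic and higher-dimensional versions followed [6, 7, 8]. The nearest-neighbour Klein–Gordon lattice is treated in [9]. In all these works the coupling is linear and the data have no thermal part. For harmonic long-range chains, Suda derived the linear fractional wave equation from data without thermal energy [10], and described thermal energy on a slower scale in the presence of noise [11]. The anharmonic long-range case is named as an open problem in [10].

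For short-range anharmonic systems at positive temperature, the usual tool is Yau's relative entropy method [12], with a noise added to ensure ergodicity [13, 14]. The noise can be dropped for a disordered harmonic chain [15]. A separate line of work concerns finitely many fast oscillators whose frequencies depend on slow coordinates [16, 17, 18]. There, adiabatic invariance produces an extra slow force, which Bornemann [17] computes from a virial theorem.

Here we combine Yau's entropy with a virial identity to obtain an estimate that is uniform in the number of oscillators. It proves (1) at zero temperature, with the optimal error $h^{2-\alpha}$ in the energy norm, where $h$ is the lattice spacing. At positive temperature it proves a different limit, system (10) below. To our knowledge, this is the first convergence theorem for the nonlinear coupling of [2], and the first hydrodynamic limit for it with a nonuniform, evolving temperature.

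Section 2 describes the chain and estimates the transform operator. Section 3 introduces the continuum system and its local equilibrium states. Section 4 proves the main estimate. Section 5 gives its consequences for displacement, velocity and temperature. Section 6 shows that the estimate is optimal.

## 2. Oscillators with nonlinear long-range coupling

Let $0<\alpha<2$, $d\ge1$, $h=2\pi/N\le 1/3$ and $n=N^d$. We consider $2\pi$-periodic configurations on $h\mathbb Z^d$. With sums taken over one period, put

$$\langle f_1,f_2\rangle=\frac1n\sum_x f_1(x)f_2(x),\qquad \hat f_k=\frac1n\sum_x f(x)e^{-ik\cdot x},\qquad \|f\|_b^2=\sum_k(1+|k|)^{2b}|\hat f_k|^2 .$$

Here $k\in\mathbb Z^d\cap(-N/2,N/2]^d$, and $\|\cdot\|=\|\cdot\|_0$. The signs $\lesssim$ and $\asymp$ hide constants independent of $h$.

The Hamiltonian is

$$H=\sum_x\Big[\tfrac12p^2+\tfrac12g(u)\Lambda_hg(u)+V(u)\Big],\qquad \Lambda_hf(x)=h^{-\alpha}\sum_{m\in\mathbb Z^d\setminus 0}\frac{f(x)-f(x+hm)}{|m|^{d+\alpha}},$$

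and the equations of motion are

$$\dot u=p,\qquad \dot p=-g'(u)\Lambda_hg(u)-V'(u). \tag{2}$$

For $d=1$ this is the model of [2], with coupling constant $-h^{-\alpha}$ and with the zero mode of the kernel subtracted, as it is there. The choice $g(u)=u$ gives the basic model of that paper.

We take $g$ and $V$ smooth and assume, for some $q\ge2$ and $c_0>0$, that

$$c_0\le g'\le C,\qquad (1+|u|)|g''|+|g'''|\le C, \tag{3}$$

$$|V''(u)|\le C(1+|u|)^{q-2},\qquad V(u)\ge c_0|u|^q-C\ \text{ if } q>2. \tag{4}$$

This admits the sine-Gordon potential and every polynomial bounded below. Section 5 removes these global conditions for the one-dimensional chain with $1<\alpha<2$.

The operator $\Lambda_h$ multiplies $e^{ik\cdot x}$ by $\lambda_h(k)=h^{-\alpha}\sigma(hk)$, where

$$\sigma(\xi)=\sum_{m\ne0}\frac{1-\cos\xi\cdot m}{|m|^{d+\alpha}}.$$

Its continuum counterpart is

$$\Lambda=A(-\Delta)^{\alpha/2},\qquad A=\int_{\mathbb R^d}\frac{1-\cos z_1}{|z|^{d+\alpha}}\,dz .$$

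To compare them, take a smooth radial cutoff $\chi$ supported in $|z|<1$ and equal to $1$ near $0$. Put $J=(1-\chi)|z|^{-d-\alpha}$. The function $\partial^\beta(z^\gamma J)$ is integrable whenever $|\beta|\ge|\gamma|$. Hence the Fourier transform $\tilde J$ is smooth away from $0$, and it decays rapidly at infinity with all its derivatives. Poisson summation gives

$$\sigma(\xi)=\sum_{j\in\mathbb Z^d}\big[\tilde J(2\pi j)-\tilde J(\xi+2\pi j)\big].$$

The term $j=0$ equals $A|\xi|^\alpha-\int(1-\cos\xi\cdot z)\chi|z|^{-d-\alpha}dz$, and the last integral is smooth in $\xi$. Therefore

$$\sigma(\xi)=A|\xi|^\alpha+\sigma_1(\xi), \tag{5}$$

where $\sigma_1$ is smooth and even on $(-2\pi,2\pi)^d$ and $\sigma_1(0)=0$. The value $\alpha=1$ is included.

We draw three consequences. First, $\sigma>0$ outside $2\pi\mathbb Z^d$, so the operator $L=1+\Lambda_h$ satisfies

$$1+\lambda_h(k)\asymp(1+|k|)^\alpha,\qquad \langle f,Lf\rangle\asymp\|f\|_{\alpha/2}^2 . \tag{6}$$

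Second, $|\sigma(\xi)-A|\xi|^\alpha|\lesssim|\xi|^2$ on all of $\mathbb R^d$. For a smooth periodic function $\psi=\sum_{l\in\mathbb Z^d}\psi_le^{il\cdot x}$ this gives

$$\|(\Lambda_h-\Lambda)\psi\|_\infty\lesssim h^{2-\alpha}\sum_l|l|^2|\psi_l| . \tag{7}$$

Third, $\sigma$ is $\alpha$-Hölder if $\alpha<1$, while $|\nabla\sigma(\xi)|\lesssim|\xi|^{\alpha-1}$ if $\alpha\ge1$. In both cases

$$|\lambda_h(k+l)-\lambda_h(k)|\lesssim(1+|l|)^\alpha(1+|k|)^r,\qquad r=\max(\alpha-1,0).$$

Multiplication by $e^{il\cdot x}$ shifts the wave number by $l$. Summing over $l$ yields

$$\|[\Lambda_h,\psi]f\|\le C_\psi\|f\|_r,\qquad \|\psi f\|_{\alpha/2}\le C_\psi\|f\|_{\alpha/2}. \tag{8}$$

Note that $r<\alpha/2$ precisely because $\alpha<2$.

Finally, let $\mathcal K=1+\|p\|^2+\|g(u)\|_{\alpha/2}^2+\langle1,|u|^q\rangle$. For a large constant $M_0$, it is comparable to $H/n+M_0(1+\|u\|^2)$, whose time derivative is $2M_0\langle u,p\rangle$. Thus solutions of (2) are global, and on bounded time intervals

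$$\mathcal K(t)\lesssim\mathcal K(0). \tag{9}$$

## 3. Fractional equation with adiabatic temperature

The form of the limit is suggested by the following picture, which the proof does not use. Short waves on a background $U$ have frequency $g'(U)\sqrt{\lambda_h(k)}$ and group velocity of order $h^{1-\alpha/2}$. They stay in place as $h\to0$, and their energy should follow their frequency.

We write the temperature as $\tau T(t,x)$ with a parameter $\tau\in[0,1]$, so that cold and hot chains are treated together. With $\mu=g''/g'$, the continuum system is

$$U_t=P,\qquad P_t=-g'(U)\Lambda g(U)-V'(U)-\tau T\mu(U),\qquad T_t=T\mu(U)P. \tag{10}$$

The last equation says that $T=\theta(x)g'(U)$ with $\theta$ independent of time. For $\tau=0$, the function $U$ solves (1).

Smooth data give a smooth local solution by the usual energy method. Put $G=g(U)$ and $\gamma=g'\circ g^{-1}$. Then $G_t=\gamma(G)P$, and $P_t+\gamma(G)\Lambda G$ is a smooth function of $(x,G)$. Apply $\partial^\beta$ with $|\beta|\le m$, and pair the equations with $(1+\Lambda)\partial^\beta G$ and $\partial^\beta P$. The leading terms cancel. The remaining commutators are $[\partial^\beta,\gamma(G)]\Lambda G$, measured in $L^2$, and $[\partial^\beta,\gamma(G)]P$, measured in $H^{\alpha/2}$. Since $\alpha<2$, they are controlled for large $m$ by the norm of $(G,P)$ in $H^{m+\alpha/2}\times H^m$. Galerkin approximation and Moser's estimates then give a solution on an interval independent of $\tau$.

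From now on, $(U,P,T)$ is any smooth periodic solution of (10) on $[0,t_*]$ with $T>0$. Constants may depend on $d,\alpha,g,V,t_*$, on $\min T$, and on bounds for this solution and finitely many of its derivatives. They do not otherwise depend on $\tau$.

Introduce the deviations

$$\varphi=T^{-1/2},\qquad s=u-U,\qquad y=\varphi\,(g(u)-g(U)),\qquad w=\varphi\,(p-P).$$

By (3), $|y|\asymp|s|$. For $\tau>0$, the *local equilibrium state* $\nu_t$ is defined as follows. The $w(x)$ are independent centred Gaussian variables of variance $\tau$. The field $y$ is independent of them and has density proportional to $\exp(-n\langle y,Ly\rangle/2\tau)$. In particular, $p(x)$ has mean $P$ and variance $\tau T$.

Since $dy\,dw=T^{-1}g'(u)\,du\,dp$ at each site, the density of $\nu_t$ in $(u,p)$ is a time-independent constant times $e^{-n\mathcal A/\tau}$, where

$$\mathcal A=\tfrac12\|w\|^2+\tfrac12\langle y,Ly\rangle+\tau\langle1,\log T-\log g'(u)\rangle . \tag{11}$$

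Let $\rho_t$ be the distribution of the solution of (2), and let $\mathbb E$ denote expectation with respect to it. Define

$$S(t)=\frac\tau n\int\log\frac{d\rho_t}{d\nu_t}\,d\rho_t\quad(\tau>0),\qquad S(t)=\tfrac12\mathbb E\big[\|w\|^2+\langle y,Ly\rangle\big]\quad(\tau=0).$$

We measure the distance between the chain and the continuum by

$$D(t)=S(t)+\mathbb E\,\Omega,\qquad \Omega=\langle1,s^2+|s|^q\rangle . \tag{12}$$

The error will be expressed through

$$\varepsilon_h=\begin{cases}h\log(1/h),& d=\alpha=1,\\ h^{\min(\alpha,\,2-\alpha)},&\text{otherwise},\end{cases}\qquad\qquad \eta_h=\tau\varepsilon_h+h^{4-2\alpha}. \tag{13}$$

Direct summation shows that $n^{-1}\sum_k(1+|k|)^{2r-\alpha}\asymp\varepsilon_h$.

We need three bounds. Let $R$ and $F$ be lattice fields that may depend on the whole configuration $u$, but not on $p$, and let $|F|\le B$. Then

$$|\mathbb E\langle w,R\rangle|\le\tfrac12S+\mathbb E\|R\|^2, \tag{14}$$

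$$|\mathbb E\langle F,w^2-\tau\rangle|\le4BS+\frac1{2B}\mathbb E\|F\|^2, \tag{15}$$

$$\mathbb E\|y\|_r^2\lesssim S+\tau\varepsilon_h. \tag{16}$$

For $\tau=0$ they follow at once from the definition of $S$ and (6). For $\tau>0$ we use the entropy inequality

$$\mathbb E\,\Theta\le S+\frac\tau n\log\int e^{n\Theta/\tau}d\nu_t . \tag{17}$$

For (14), take $\Theta=\pm2\langle w,R\rangle-2\|R\|^2$. Integration over $w$ at fixed $u$ shows that the integral in (17) equals $1$.

For (15), note that a standard Gaussian variable $Z_0$ satisfies

$$\mathbb Ee^{a(Z_0^2-1)}=e^{-a}(1-2a)^{-1/2}\le e^{2a^2},\qquad |a|\le\tfrac14. \tag{18}$$

Take $\Theta=b\langle F,w^2-\tau\rangle-2b^2\tau\|F\|^2$ with $b=\pm1/(4B)$. The integral in (17) is then at most $1$.

For (16), take $\Theta=b\|y\|_r^2$ with a small fixed $b>0$. By (6) and $2r<\alpha$, the last term of (17) is

$$-\frac{\tau}{2n}\sum_k\log\Big(1-\frac{2b(1+|k|)^{2r}}{1+\lambda_h(k)}\Big)\lesssim\tau\varepsilon_h .$$

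## 4. Continuum limit from entropy and virial identities

Assume $D(0)<\infty$. Then $\mathbb E\mathcal K(0)<\infty$; for $\tau>0$ this follows from (17) applied to a small multiple of $\|w\|^2+\langle y,Ly\rangle$. For fixed $h$, each scalar product below is bounded by a multiple of $\mathcal K(t)$. By (9), we may therefore take expectations and integrate in time.

The flow of (2) preserves $du\,dp$, so the density of $\rho_t$ is constant along trajectories. Consequently

$$S(t)-S(0)=\mathbb E[\mathcal A(t)-\mathcal A(0)]. \tag{19}$$

For $\tau=0$ the same identity holds by definition.

We use the abbreviations

$$c=g'(u),\qquad \kappa=\mu(U)P,\qquad \delta\mu=\mu(u)-\mu(U),\qquad \delta V'=V'(u)-V'(U).$$

Then $T_t=\kappa T$ and $\varphi_t=-\kappa\varphi/2$. Subtract (10) from (2), and write $g(u)=g(U)+y/\varphi$. This gives

$$\dot y=cw+Y,\qquad \dot w=-cLy-\tfrac12\kappa w+\tau\varphi^{-1}\mu(U)-\varphi\,\delta V'+R, \tag{20}$$

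where

$$Y=-\tfrac12\kappa y+\varphi P\,(c-g'(U)),$$

$$R=cy-c\varphi[\Lambda_h,\varphi^{-1}]y-\varphi\,(c-g'(U))\Lambda g(U)-c\varphi\,(\Lambda_h-\Lambda)g(U).$$

The field $R$ does not depend on $p$. By (3), (7) and (8),

$$\|R\|\lesssim\|y\|_r+h^{2-\alpha}. \tag{21}$$

Now differentiate (11). The two terms $\mp\langle cw,Ly\rangle$ cancel. The last term of (11) contributes

$$\tau\langle1,\kappa-\mu(u)p\rangle=-\tau\langle P,\delta\mu\rangle-\tau\langle w,\varphi^{-1}\mu(u)\rangle .$$

Hence

$$\dot{\mathcal A}=\langle Ly,Y\rangle-\tfrac12\langle\kappa,w^2\rangle-\tau\langle P,\delta\mu\rangle+\big\langle w,\;R-\tau\varphi^{-1}\delta\mu-\varphi\,\delta V'\big\rangle . \tag{22}$$

The first two terms are as large as the thermal energy, and the third is linear in $s$. At this point the relative entropy method normally appeals to local ergodicity. We cancel these terms instead by an exact virial identity.

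Put $X=Y/c$, regarded as a function of $(t,x,u)$ with $u$ the displacement at the site $x$. Put also $Z=(\partial_t+P\partial_u)X$. Along a trajectory, $\dot X=Z+\varphi^{-1}w\,\partial_uX$. Since $\partial_uY=\varphi c\,(\kappa/2+P\,\delta\mu)$, we have

$$\varphi^{-1}\partial_uX=\tfrac12\kappa+F,\qquad F=P\,\delta\mu-\varphi^{-1}X\mu(u). \tag{23}$$

Together with (20), this gives

$$\frac d{dt}\langle X,w\rangle=-\langle Y,Ly\rangle+\big\langle\tfrac12\kappa+F,w^2\big\rangle+\big\langle w,Z-\tfrac12\kappa X\big\rangle+\big\langle X,\;\tau\varphi^{-1}\mu(U)-\varphi\,\delta V'+R\big\rangle . \tag{24}$$

In the sum of (22) and (24), the terms containing $Ly$ and $\kappa w^2$ disappear. By (23), the thermal terms combine as

$$\langle F,w^2\rangle-\tau\langle P,\delta\mu\rangle+\tau\langle X,\varphi^{-1}\mu(U)\rangle=\langle F,w^2-\tau\rangle-\tau\langle X,\varphi^{-1}\delta\mu\rangle .$$

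It remains to remove $\langle w,\varphi\,\delta V'\rangle$, because $V'$ may grow faster than linearly. For $\mathcal V=V(u)-V(U)-V'(U)s$ we have

$$\frac d{dt}\langle\varphi^2,\mathcal V\rangle=\langle w,\varphi\,\delta V'\rangle+\big\langle\varphi^2,\;P(\delta V'-V''(U)s)-\kappa\mathcal V\big\rangle . \tag{25}$$

Let $\mathcal B=\langle X,w\rangle+\langle\varphi^2,\mathcal V\rangle+M\|s\|^2$, with a constant $M$ to be chosen. Adding (22), (24), (25) and the derivative of $M\|s\|^2$, we obtain

$$\frac d{dt}(\mathcal A+\mathcal B)=\langle F,w^2-\tau\rangle+\langle w,R_1\rangle+R_2, \tag{26}$$

where

$$R_1=R-\tau\varphi^{-1}\delta\mu+Z-\tfrac12\kappa X+2M\varphi^{-1}s,$$

$$R_2=\big\langle X,\;R-\tau\varphi^{-1}\delta\mu-\varphi\,\delta V'\big\rangle+\big\langle\varphi^2,\;P(\delta V'-V''(U)s)-\kappa\mathcal V\big\rangle .$$

None of $F$, $R_1$, $R_2$ depends on $p$.

We now estimate these quantities. By (3), $\mu$ is bounded and Lipschitz, and $|X|\lesssim|s|$. The product $X\mu(u)$ is bounded because $|\mu(u)|\lesssim(1+|u|)^{-1}$. Thus $|F|\lesssim\min(1,|s|)$, and $\partial_uX$ is bounded.

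Differentiating the identity $X(t,x,U(t,x))=0$ in time shows that $Z$ vanishes at $u=U$. Since $Z$ is smooth and $|Z|\lesssim1+|u|$, it follows that $|Z|\lesssim|s|$.

For the potential, use Taylor's formula for bounded $s$ and (4) for large $s$. This gives

$$|\mathcal V|+|s\,\delta V'|+|\delta V'-V''(U)s|\lesssim s^2+|s|^q,$$

and, once $M$ is fixed large enough,

$$\varphi^2\mathcal V+Ms^2-X^2\gtrsim s^2+|s|^q. \tag{27}$$

With (21), we conclude that

$$\|F\|^2+\|R_1\|^2+|R_2|\lesssim\|y\|_r^2+\Omega+h^{4-2\alpha}. \tag{28}$$

Put $\mathcal E=S+\mathbb E\mathcal B$. Inequality (14) with $R=X$, together with (27), shows that $\mathcal E\asymp D$. Take the expectation of (26) and use (19). Estimate its first term by (15) and its second by (14), then apply (28) and (16). The outcome is

$$\mathcal E(t)\le\mathcal E(0)+C\int_0^t\big(\mathcal E(t')+\eta_h\big)\,dt',$$

and Gronwall's inequality bounds $\mathcal E(t)$ by $C(\mathcal E(0)+\eta_h)$.

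If $\rho_0=\nu_0$, then $S(0)=0$. Each $y(x)$ is then Gaussian with variance $\tau n^{-1}\sum_k(1+\lambda_h(k))^{-1}\lesssim\tau\varepsilon_h$, so $D(0)\lesssim\tau\varepsilon_h$. We have proved the following.

**Theorem.** *Let $0<\alpha<2$, $d\ge1$ and $0\le\tau\le1$, and let $g,V$ satisfy (3) and (4). Let $(U,P,T)$ be a smooth periodic solution of (10) on $[0,t_*]$ with $T>0$. For every initial distribution of the chain (2), the distance (12) satisfies*

$$D(t)\le C\big(D(0)+\tau\varepsilon_h+h^{4-2\alpha}\big),\qquad0\le t\le t_*. \tag{29}$$

*The constant $C$ is independent of $h$ and of the initial distribution, and depends on $\tau$ only through the bounds on the solution. If the chain starts from $\nu_0$, or from $(u,p)=(U,P)$ when $\tau=0$, then $D(t)\le C\eta_h$.*

No smallness is required of the wave, of the anharmonicity, or of the variation of the temperature.

## 5. Macroscopic fields and the thermal force

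**Cold chain.** Let $\tau=0$ and $(u,p)=(U,P)$ at $t=0$. By (6), (8) and (29),

$$\sup_{t\le t_*}\Big(\|g(u)-g(U)\|_{\alpha/2}+\|\dot u-U_t\|\Big)\le Ch^{2-\alpha}. \tag{30}$$

This justifies (1) on every compact interval on which its solution is smooth.

**Hot chain.** Let $\tau>0$ and $D(0)\lesssim\eta_h$. For every bounded test function $\psi$,

$$\mathbb E\|u-U\|^2\lesssim\eta_h,\qquad \mathbb E\langle\psi,p-P\rangle^2\lesssim\eta_h,\qquad \mathbb E\big|\langle\psi,(p-P)^2-\tau T\rangle\big|\lesssim\sqrt{\eta_h}. \tag{31}$$

The first bound is contained in (29). For the second, apply (17) to $\Theta=\langle\psi/\varphi,w\rangle^2/(4\|\psi/\varphi\|^2)$. The integral in (17) equals $\sqrt2$, and $1/n\lesssim\varepsilon_h$. For the third, (17), (18) and $e^{|a|}\le e^a+e^{-a}$ give, for small $b>0$,

$$b\,\mathbb E|\langle\psi T,w^2-\tau\rangle|\le S+2b^2\tau\|\psi T\|^2+\frac{\tau\log2}{n}.$$

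Choose $b$ to be a small multiple of $\sqrt{\eta_h}$. Thus $U$, $P$ and $\tau T$ are the limiting displacement, velocity and kinetic temperature.

When $q=2$, deviations are exponentially unlikely. Let $Q$ be the set of initial data for which $\|u(t)-U(t)\|^2\ge a$, and take $\rho_0=\nu_0(\,\cdot\,|Q)$. Then $S(0)=-(\tau/n)\log\nu_0(Q)$, and (16) gives $D(0)\lesssim S(0)+\eta_h$. Since $D(t)\ge a$, estimate (29) yields

$$\nu_0(Q)\le\exp\Big[-\frac n\tau\Big(\frac aC-\eta_h\Big)\Big]. \tag{32}$$

**Validity of equation (1).** Comparing (1) with (10), we see that at a fixed $\tau>0$ the limiting displacement solves (1) if and only if $g''(U)\equiv0$. For linear coupling, (1) therefore remains true at positive temperature, and the temperature profile is frozen.

For nonlinear coupling the discrepancy is of order one. Take $V=0$, $P(0)=0$, and constant initial values $U_0,T_0$ with $g''(U_0)\ne0$. Equation (1) predicts rest. By (31), the chain instead follows

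$$U(t)=U_0-\frac{\tau T_0\,g''(U_0)}{2g'(U_0)}\,t^2+O(t^4).$$

**Arbitrary smooth $g$ and $V$.** Let $d=1$ and $1<\alpha<2$, which is the range in which (1) is stated in [2]. Drop (3) and (4), and assume only that $g'(U)\neq0$ along the solution. Since (2) is unchanged by $g\to-g$, we may take $g'(U)>0$.

Choose a compact interval $I$ on which $g'>0$ and whose interior contains the range of $U$. Modify $g$ and $V$ outside $I$ so that (3) and (4) hold with $q=2$. Start the modified chain from its state $\nu_0$, and put $v=g(u)-g(U)$.

By (9), $\|v\|_{\alpha/2}^2+\|\dot v\|^2\lesssim\mathcal K(0)$, and $\mathbb E\mathcal K(0)\lesssim1$ by (6) and (8). Hence

$$\mathbb E\sup_t\|v\|^2\le\mathbb E\|v(0)\|^2+2\int_0^{t_*}\big(\mathbb E\|v\|^2\,\mathbb E\|\dot v\|^2\big)^{1/2}dt\lesssim\sqrt{\eta_h}.$$

For $1/2<b<\alpha/2$ we have $\|v\|_\infty\lesssim\|v\|^{1-2b/\alpha}\|v\|_{\alpha/2}^{2b/\alpha}$. It follows that $\sup_{t,x}|u-U|\to0$ in probability.

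With probability tending to one, the modified trajectory stays in $I$ and so solves the original equations. The three fields in (31) therefore converge in probability for the original chain. For $\tau=0$, the same argument gives (30) for all small $h$.

## 6. Accuracy of the infrared approximation

We show that neither term in the bound $D\lesssim\tau\varepsilon_h+h^{4-2\alpha}$ can be reduced when $d=1$.

For the second term, take $\tau=0$, $g(u)=u$, $V=0$, $T=1$ and $U=\cos(\sqrt A\,t)\cos x$. The lattice solution has the same form with $\lambda_h(1)$ in place of $A$. The polylogarithm expansion used in [2] gives

$$\lambda_h(1)=A+\zeta(\alpha-1)h^{2-\alpha}+O(h^{4-\alpha}).$$

At $\alpha=1$ the same formula follows from $\sigma(\xi)=\pi|\xi|-\xi^2/2$. The zeta function has no zeros in $(-1,1)$, so $D(t)\asymp h^{4-2\alpha}$ for each fixed $t>0$.

For the first term and $\alpha\le1$, the initial state $\nu_0$ already has

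$$\mathbb E\|u-U\|^2\asymp\frac\tau n\sum_k\frac1{1+\lambda_h(k)}\asymp\tau\varepsilon_h .$$

For $1<\alpha<2$, the error is produced by the slow drift of short waves along the temperature gradient. Take $g(u)=u$, $V=u^2/2$, $U=P=0$ and $\sqrt T=1+\frac12\cos x$. Then $\nu_t=\nu_0$, and (2) becomes $\ddot u+Lu=0$. Put

$$\omega_k=\sqrt{1+\lambda_h(k)},\qquad z_k=(\omega_k\hat u_k+i\hat p_k)/\sqrt2,$$

so that $z_k(t)=e^{-i\omega_kt}z_k(0)$. Under $\nu_0$ we have $u=\sqrt T\,y$ and $p=\sqrt T\,w$. The Fourier modes of $y$ and $w$ are uncorrelated, with variances $\tau/(n\omega_k^2)$ and $\tau/n$. Hence

$$\mathbb E\,z_{k+1}(0)\bar z_k(0)=\frac\tau{8n}\Big(2+\frac{\omega_k}{\omega_{k+1}}+\frac{\omega_{k+1}}{\omega_k}\Big)\ge\frac\tau{2n}. \tag{33}$$

By (5), there is a small $\xi_0>0$ such that $\sigma'>0$ on $[\xi_0,3\xi_0]$. For small $h$, the number of modes with $\xi_0\le hk\le2\xi_0$ is comparable to $n$, and for each of them $\omega_{k+1}-\omega_k\asymp h^{1-\alpha/2}$. Summing over these modes, define

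$$\Theta=-\operatorname{Im}\sum_kz_{k+1}\bar z_k.$$

By (33), $\Theta$ has mean zero under $\nu_0$, whereas at time $t\le t_*$ it satisfies $\mathbb E\Theta\gtrsim\tau t\,h^{1-\alpha/2}$.

By (8), $|\Theta|\lesssim\|w\|^2+\langle y,Ly\rangle$. Under $\nu_0$, therefore, $n\Theta/\tau$ is a quadratic form in $2n$ independent standard Gaussian variables, with zero trace and uniformly bounded eigenvalues. Formulas (17) and (18) give

$$b\,\mathbb E\Theta\le S(t)+C\tau b^2$$

for small $b>0$. Taking $b$ to be a small multiple of $t\,h^{1-\alpha/2}$, we obtain

$$S(t)\gtrsim\tau\,t^2h^{2-\alpha}. \tag{34}$$

This matches (29).

The same computation applies to nearest-neighbour coupling, where $\sigma=2-2\cos\xi$ and $\alpha=2$. It gives $S(t)\gtrsim\tau t^2$ for small $t$, uniformly in $h$. The analogue of the theorem is thus false for the nearest-neighbour chain.

## 7. Conclusion

For a Hamiltonian chain with power-law coupling, the replacement of the lattice by a fractional medium holds at the level of solutions for every $0<\alpha<2$, including nonlinear couplings. In a cold chain the limit is equation (1), with error of order $h^{2-\alpha}$ in the energy norm. In a hot chain the limit is system (10), in which the temperature changes adiabatically and acts back on the wave.

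Two properties make the derivation possible without ergodicity. Short waves carry no heat over macroscopic distances when $\alpha<2$, which is the content of (8) and (16). All their frequencies change by the common factor $g'(U)$, so a single virial identity closes the equations.

The result concerns periodic configurations, smooth limiting solutions and couplings with $g'(U)\ne0$. In units where the coupling constant is one, both the temperature and the energy per site of the long wave are of order $h^\alpha$. The limit at a fixed microscopic temperature, and the motion after a possible loss of smoothness, are not treated here.

## References

1. N. Laskin, G. M. Zaslavsky, Nonlinear fractional dynamics on a lattice with long range interactions, Physica A 368 (2006) 38.
2. V. E. Tarasov, G. M. Zaslavsky, Fractional dynamics of systems with long-range interaction, Commun. Nonlinear Sci. Numer. Simul. 11 (2006) 885.
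3. V. E. Tarasov, Map of discrete system into continuous, J. Math. Phys. 47 (2006) 092901.
4. K. Kirkpatrick, E. Lenzmann, G. Staffilani, On the continuum limit for discrete NLS with long-range lattice interactions, Commun. Math. Phys. 317 (2013) 563.
5. Y. Hong, C. Yang, Strong convergence for discrete nonlinear Schrödinger equations in the continuum limit, SIAM J. Math. Anal. 51 (2019) 1297.
6. B. Choi, A. Aceves, Continuum limit of 2D fractional nonlinear Schrödinger equation, arXiv:2207.10161.
7. B. Choi, Dynamics of periodic fractional discrete NLS in the continuum limit, arXiv:2401.13152.
8. J. Wang, Continuum limit of 3D fractional nonlinear Schrödinger equation, arXiv:2501.10737.
9. Q. Chauleur, Continuum limit of the discrete nonlinear Klein–Gordon equation, arXiv:2402.13663.
10. H. Suda, Superballistic and superdiffusive scaling limits of stochastic harmonic chains with long-range interactions, arXiv:2102.02954.
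11. H. Suda, A family of fractional diffusion equations derived from stochastic harmonic chains with long-range interactions, arXiv:1912.01753.
12. H.-T. Yau, Relative entropy and hydrodynamics of Ginzburg–Landau models, Lett. Math. Phys. 22 (1991) 63.
13. S. Olla, S. R. S. Varadhan, H.-T. Yau, Hydrodynamical limit for a Hamiltonian system with weak noise, Commun. Math. Phys. 155 (1993) 523.
14. N. Even, S. Olla, Hydrodynamic limit for a Hamiltonian system with boundary conditions and conservative noise, arXiv:1009.2175.
15. C. Bernardin, F. Huveneers, S. Olla, Hydrodynamic limit for a disordered harmonic chain, Commun. Math. Phys. 365 (2019) 215.
16. H. Rubin, P. Ungar, Motion under a strong constraining force, Commun. Pure Appl. Math. 10 (1957) 65.
17. F. Bornemann, Homogenization in Time of Singularly Perturbed Mechanical Systems, Lecture Notes in Mathematics 1687, Springer, 1998.
18. M. Klar, K. Matthies, C. Reina, J. Zimmer, Second-order fast-slow dynamics of non-ergodic Hamiltonian systems: thermodynamic interpretation and simulation, arXiv:2103.05778.
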